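\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Sharp Log--Sobolev inequalities on Stiefel manifolds]{Sharp Log--Sobolev Inequalities on Stiefel Manifolds, with Bounds for the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 5k+11$, we determine the Log--Sobolev constant and the optimal hypercontractivity time of the Stiefel manifold of orthonormal $k$-frames in $\mathbb{R}^n$. The constant equals the spectral gap, which is $n-\frac{k+1}{2}$ for the Euclidean metric and $n-1$ for the canonical metric. For the horizontal Laplacian the same conclusion holds up to $k=\min(n-2,4n/5)$. For the canonical metric it fails when $2k\ge n-1\ge4$. For the classical compact groups, we show that the ratio of the Log--Sobolev constant to the spectral gap lies asymptotically between $0.85$ and $0.94$. Thus neither the curvature bound $1/2$ nor the spectral bound $1$ is sharp. The lower bounds come from integrated Bochner identities for a matrix-valued Laplacian.
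\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Log--Sobolev constant of the sphere has been known for more than forty years, but those of its matrix analogues, the Stiefel manifolds and the classical groups, have remained undetermined. Let $\Delta$ be a symmetric diffusion operator on a compact manifold equipped with a probability measure. Its Log--Sobolev constant is the largest $\rho$ for which the Log--Sobolev inequality (LSI)
\[
\rho\,\Ent(f^2)\le 2\ip{f,-\Delta f},\qquad \Ent(F)=\int F\log F-\int F\,\log\int F,
\]
holds for all smooth real $f$. It is at most the spectral gap $\lambda$ of $\Delta$ \cite{Rot81}. The problem is to find $\rho$, and in particular to decide whether $\rho=\lambda$.

Equality holds on the circle \cite{Wei80,Rot80} and on all spheres \cite{MW82}. On $SO(n)$, $SU(n)$ and the compact symplectic group $USp(n)\subset U(n)$, the curvature criterion of Bakry and \'Emery \cite{BE85} gives $\rho\ge(\frac12-o(1))\lambda$. Rothaus \cite{Rot86} studied this criterion on compact Lie groups and refined it, but the dimensional refinements leave the factor $\frac12$ unchanged in the limit. For $U(n)$, the standard estimate is $\rho\ge\lambda/6$ \cite{MM13}; see also \cite[Theorem 5.16]{Mec19}. For the Stiefel manifold
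\[
V_{n,k}=\{U\in\mathbb{R}^{n\times k}:U^{\mathrm T}U=I\}=SO(n)/SO(n-k),\qquad 1\le k<n,
\]
with its Euclidean metric, G\"otze and Sambale \cite[Proposition 6.2]{GS23} obtained $\rho\ge(n-2)/4$, whereas the optimal value for $k=1$ is $n-1$.

Sharp constants have recently been found in several discrete settings, including finite cycles \cite{FI26} and the word-length semigroups on cyclic groups \cite{Yao26,XZ26}. On the classical groups, Ellis, Kindler, Lifshitz and Minzer \cite{EKLM} proved hypercontractive inequalities with non-optimal constants and applied them to product mixing.

To state our results, regard functions on $V_{n,k}$ as functions of the first $k$ columns of $U\in SO(n)$. Let $L_{ij}$ be the left-invariant vector field of the matrix $e_{ij}-e_{ji}$, and put
\[
\Delta_\tau=\sum_{i\le k<r}L_{ir}^2+\tau\sum_{i<j\le k}L_{ij}^2,\qquad \lambda_\tau=n-k+\tau(k-1),\qquad 0\le\tau\le1 .
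\]
Then $\Delta_{1/2}$ is the Laplacian of the Euclidean metric inherited from $\mathbb{R}^{n\times k}$, and $\Delta_1$ is the Laplacian of the canonical (normal homogeneous) metric. The operator $\Delta_0$ is the horizontal Laplacian of the fibration over the Grassmannian. Every entry of the frame is an eigenfunction of $-\Delta_\tau$ with eigenvalue $\lambda_\tau$. All integrals are taken against invariant probability measures.

\begin{theorem}\label{thm:hyper}
Assume that
\begin{equation}\label{eq:range}
0\le\tau\le1\ \text{ and }\ n\ge5k+11,\qquad\text{or}\qquad \tau=0\ \text{ and }\ k\le\min\big(n-2,\tfrac{4n}{5}\big).
\end{equation}
For $1<p\le q<\infty$, the operator $e^{t\Delta_\tau}$ is a contraction from $L_p(V_{n,k})$ to $L_q(V_{n,k})$ exactly when
\[
t\ge\frac{1}{2\lambda_\tau}\log\frac{q-1}{p-1}.
\]
\end{theorem}

Necessity follows by expanding the norms of $1+\delta U_{11}$ and of its image to second order in $\delta$. By Gross's theorem \cite{Gro75}, the contraction holds whenever $e^{2\rho t}\ge\frac{q-1}{p-1}$. Sufficiency is therefore a consequence of the next result.

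\begin{theorem}\label{thm:stiefel}
Under \eqref{eq:range}, the operator $\Delta_\tau$ on $V_{n,k}$ has $\rho=\lambda=\lambda_\tau$. If $n\ge5$ and $2k\ge n-1$, then $\Delta_1$ has $\rho<\lambda$.
\end{theorem}

For example, if $n\ge5k+11$ and $f$ is $1$-Lipschitz for the Euclidean metric, Herbst's argument gives $\mathbb{P}(f\ge\int f+r)\le e^{-(2n-k-1)r^2/4}$ for $r\ge0$. The groups behave differently from the Stiefel manifolds with few columns.

\begin{theorem}\label{thm:groups}
\begin{enumerate}
\item Let $G$ be a compact connected Lie group with simple Lie algebra and a bi-invariant metric. Then $\rho(G)=\lambda(G)$ if and only if $G\cong SU(2)$.
\item Let $G_n$ be one of $SO(n)$, $SU(n)$, $U(n)$, $USp(n)$, with the Hilbert--Schmidt metric. Then
\[
0.85\le\liminf_{n\to\infty}\frac{\rho(G_n)}{\lambda(G_n)}\le\limsup_{n\to\infty}\frac{\rho(G_n)}{\lambda(G_n)}<0.94 .
\]
\end{enumerate}
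\end{theorem}

The proofs combine three ideas.
\begin{enumerate}
\item \emph{A matrix-valued Laplacian.} On the sphere, Bakry and \'Emery reach the sharp constant by separating the trace of the Hessian. Here we separate a partial trace, which is a matrix, and prove an integrated Bochner identity for it.
\item \emph{A rank bound.} The resulting identity contains a gain of order $\tr A^4$ and a loss of order $(\tr A^2)^2/n$, where the matrix $A$ is the gradient of the log-density. On $V_{n,k}$ the rank of $A$ is at most $2k$, so the gain dominates when $k/n$ is small.
\item \emph{Test functions.} A fourth-order expansion at the constants gives the strict inequalities. Powers of $|\det(I+U)|$ give the bound $0.94$.
\end{enumerate}
Adding integration-by-parts identities with free multipliers is a familiar method, systematized in \cite{JM06}. Our treatment of the mixed horizontal and vertical term for $\Delta_0$ is in the spirit of Greenleaf's eigenvalue estimate \cite{Gre85}.

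We do not find the exact range of $k$ in which $\rho=\lambda$. For $\tau=1$, the values between about $n/5$ and $n/2$ are undecided. Nor do we identify a limit in Theorem~\ref{thm:groups}(2).

Section~\ref{sec:matrix} sets up the $\Gamma_2$ calculus and proves the matrix identity. Section~\ref{sec:stiefel} proves the sharp LSI on $V_{n,k}$. Section~\ref{sec:groups} contains the strict inequalities and the bounds for the groups.

\section{Matrix formulation of LSI and the $\Gamma_2$ framework}\label{sec:matrix}

Let $G$ be a compact connected Lie group. Let $\cL=\sum_jV_j^2$, where the $V_j$ are left-invariant vector fields generating the Lie algebra. Put
\[
\Gamma(g,h)=\sum_j(V_jg)(V_jh),\qquad \Gamma_2(u)=\tfrac12\cL\Gamma(u,u)-\Gamma(u,\cL u).
\]
Given a smooth probability density $F=e^u$, we write
\[
\E g=\int gF,\qquad a=\Gamma(u,u),\qquad \ell=\cL u,\qquad\Gamma_2=\Gamma_2(u).
\]
Left-invariant fields $V,W$ preserve Haar measure. Hence
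\begin{equation}\label{eq:ibp}
\E[Vg+g\,Vu]=0,
\end{equation}
and two applications of this rule give
\begin{equation}\label{eq:exchange}
\E[(Vg)(Wh)-(Wg)(Vh)]=\E\big[g\big(-[V,W]h-(Vu)(Wh)+(Wu)(Vh)\big)\big].
\end{equation}
The rule also gives $\E[\cL g+\Gamma(u,g)]=0$ and $\E[g\ell+\Gamma(u,g)+ga]=0$. Taking $g=a$ and $g=\ell$, we obtain
\begin{equation}\label{eq:scalar}
\E\big[\ell^2+\ell a-\Gamma_2-\tfrac12\Gamma(u,a)\big]=0,\qquad \E\big[\ell a+\Gamma(u,a)+a^2\big]=0 .
\end{equation}
We use the integrated form of the Bakry--\'Emery criterion \cite{BE85}.

\begin{lemma}\label{lem:BE}
Let $H$ be a closed subgroup whose right translations commute with $\cL$, and let $\rho_0>0$. If $\E\Gamma_2\ge\rho_0\E a$ for every smooth positive right $H$-invariant density, then $\cL$ has $\rho\ge\rho_0$ on $G/H$.
\end{lemma}

\begin{proof}
The densities $F_t=e^{t\cL}F$ are $H$-invariant and bounded below by $\min F$. They are smooth and converge smoothly to $1$, since $\cL$ commutes with a bi-invariant Laplacian and its kernel consists of the constants. Let $\mathcal{I}(t)$ be the value of $\E a$ for $F_t$. The usual formulas $\frac{d}{dt}\Ent(F_t)=-\mathcal{I}(t)$ and $\mathcal{I}'(t)=-2\E\Gamma_2$ give $\Ent(F)\le \mathcal{I}(0)/(2\rho_0)$. Take $F$ proportional to $f^2+\eta$ and let $\eta\downarrow0$.
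\end{proof}

\subsection*{Symmetric tensors on the classical Lie algebras}
In the rest of this section, $G$ is $SU(n)$, $SO(n)$ or $USp(n)$, with $n\ge5$. Let $\g$ be the space of Hermitian matrices $X$ such that $e^{itX}\in G$ for all real $t$. Fix a basis $(X_\alpha)$ of $\g$ that is orthonormal for $\tr(XY)$. Norms of matrices and tensors are Hilbert--Schmidt norms, and a subscript $0$ on a matrix denotes its traceless part.

For $SO(n)$, put $J=I$ and $\sigma=1$. For $USp(n)$, let $J$ be the standard symplectic matrix and put $\sigma=-1$. In these two cases write $N^\sharp=JN^{\mathrm T}J^{-1}$, so that $\g$ is defined by $X^\sharp=-X$. For every matrix $N$, the completeness relations read
\begin{equation}\label{eq:complete}
\sum_\alpha X_\alpha NX_\alpha=
\begin{cases}
(\tr N)I-N/n,& G=SU(n),\\
\frac12\big((\tr N)I-\sigma N^\sharp\big),& G=SO(n),\ USp(n).
\end{cases}
\end{equation}
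Define the constants
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\lambda&\varepsilon&b&c\\ \hline
SU(n)&n-1/n&-1/n&(n^2-4)/(2n)&-2/n\\
SO(n),\ USp(n)&(n-\sigma)/2&\sigma/2&(n-2\sigma)/4&\sigma/2
\end{array}
\]
and put $\kappa=\lambda-\varepsilon$ and $d=\dim\g=n\lambda$. For $X\in\g$, we then have
\begin{equation}\label{eq:casimir}
\sum_\alpha X_\alpha^2=\lambda I,\qquad \sum_\alpha X_\alpha XX_\alpha=\varepsilon X,\qquad \sum_\alpha[[X,X_\alpha],X_\alpha]=2\kappa X .
\end{equation}
The number $\lambda$ is the Casimir eigenvalue of the defining representation, which is the spectral gap of $G$.

Identify a real symmetric bilinear form $S$ on $\g$ with the operator $\sum S_{\alpha\beta}X_\alpha\otimes X_\beta$ on $\mathbb{C}^n\otimes\mathbb{C}^n$. This operator commutes with the flip $\Pi$. Set
\[
M(S)=\sum_{\alpha,\beta}S_{\alpha\beta}X_\alpha X_\beta,\qquad (\cC S)(X,Y)=\sum_{\alpha,\beta}S_{\alpha\beta}\tr(XX_\alpha YX_\beta).
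\]
Since $\ip{\cC S,R}=\tr(RS\Pi)$, the map $\cC$ is self-adjoint and $\|\cC\|\le1$.

Let $\mathcal W$ be the space of all Hermitian matrices for $SU(n)$, and of the Hermitian $W$ with $W^\sharp=W$ otherwise. It contains every $M(S)$. For $W\in\mathcal W$, put $S_W(X,Y)=\frac12\tr\big(W(XY+YX)\big)$. Then
\begin{equation}\label{eq:adjoint}
\ip{S,S_W}=\ip{M(S),W}.
\end{equation}

\begin{lemma}\label{lem:decomp}
We have $M(S_I)=\lambda I$ and $\cC S_I=\varepsilon S_I$. For traceless $W\in\mathcal W$, we have $M(S_W)=bW$ and $\cC S_W=cS_W$. Consequently, with $M=M(S)$,
\begin{equation}\label{eq:decomp}
S=\frac1bS_{M_0}+\frac{\tr M}{d}S_I+S',\qquad M(S')=0.
\end{equation}
The three summands are orthogonal both for $\ip{\cdot,\cdot}$ and for $\ip{\cC\,\cdot,\cdot}$. The first two have squared norms $|M_0|^2/b$ and $(\tr M)^2/d$.
\end{lemma}

\begin{proof}
The claims about $S_I$ follow from \eqref{eq:casimir}. For traceless $W$, write $S_W=\sum X_\alpha\otimes W_\alpha$, where
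\[
W_\alpha=\tfrac12(WX_\alpha+X_\alpha W)-\tfrac1n\tr(WX_\alpha)I .
\]
The last term vanishes for $SO(n)$ and $USp(n)$. We have $M(S_W)=\sum X_\alpha W_\alpha$ and $(\cC S_W)(X,Y)=\sum\tr(XX_\alpha YW_\alpha)$. By \eqref{eq:complete}, these equal
\[
\big(\tfrac\lambda2-\tfrac3{2n}\big)W\quad\text{and}\quad-\tfrac1n\big(\tr(XYW)+\tr(XWY)\big)
\]
for $SU(n)$, and
\[
\big(\tfrac\lambda2-\tfrac\sigma4\big)W\quad\text{and}\quad\tfrac\sigma4\big(\tr(XYW)+\tr(XWY)\big)
\]
in the other cases. The remaining claims follow from \eqref{eq:adjoint} and the self-adjointness of $\cC$.
\end{proof}

\subsection*{The matrix Bochner identity}
Put $D_Xf(U)=\frac{d}{dt}f(Ue^{itX})|_{t=0}$ and $D_\alpha=D_{X_\alpha}$. Then $[D_X,D_Y]=D_{i[X,Y]}$, and the Laplacian $\Delta=\sum D_\alpha^2$ commutes with each $D_X$. Take $\cL=\Delta$ and define
\[
A=\sum_\alpha(D_\alpha u)X_\alpha,\qquad T_\alpha=D_\alpha A,\qquad S_{\alpha\beta}=\tfrac12(D_\alpha D_\beta+D_\beta D_\alpha)u,\qquad M=M(S).
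\]
Thus $a=|A|^2$, $\ell=\tr M$ and $\Gamma(u,a)=2\ip{S,A\otimes A}$. The matrix $M$ is the matrix-valued Laplacian of $u$. The full tensor of second derivatives is
\[
T=\sum_\alpha X_\alpha\otimes T_\alpha=S+\Omega,\qquad \Omega=\frac i2\sum_\alpha X_\alpha\otimes[A,X_\alpha],
\]
where $\Omega$ is antisymmetric. By \eqref{eq:casimir},
\begin{equation}\label{eq:gamma2}
\Gamma_2=|T|^2=|S|^2+\frac\kappa2a,\qquad Y:=\sum_\alpha X_\alpha T_\alpha=M-\frac{i\kappa}{2}A .
\end{equation}
We abbreviate
\[
a_4=\tr A^4,\qquad P=\ip{M,A^2},\qquad K=\sum_\alpha\tr(X_\alpha AT_\alpha A)=\ip{S,\cC(A\otimes A)} .
\]

\begin{lemma}\label{lem:bochner}
For every smooth positive density,
\[
\E\Big[|M|^2-\ip{\cC S,S}+P-K-\frac{\kappa^2}{4}a\Big]=0,\qquad \E[2P+K+a_4]=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ibp}, $\E\sum_\alpha(D_\alpha v_\alpha+v_\alpha D_\alpha u)=0$ for any smooth functions $v_\alpha$. For $v_\alpha=\tr(X_\alpha A^3)$, the integrand is $\tr(YA^2)+K+\tr(A^2Y^*)+a_4$. This proves the second identity.

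For the first, take $v_\alpha=\operatorname{Re}\sum_\beta\tr([X_\beta,X_\alpha]AT_\beta)$. Differentiating the factor $A$ contributes
\[
\sum_{\alpha,\beta}\tr([X_\beta,X_\alpha]T_\alpha T_\beta)=\tr(YY^*)-\tr(T^2\Pi)=|M|^2+\frac{\kappa^2}{4}a-\ip{\cC S,S}.
\]
Here $\tr(T^2\Pi)=\tr(S^2\Pi)$, because $S$ commutes with $\Pi$ and $\Omega$ anticommutes with it. Differentiating $T_\beta$ contributes, by antisymmetry and \eqref{eq:casimir},
\[
\frac12\operatorname{Re}\sum_{\alpha,\beta}\tr\big([X_\beta,X_\alpha]A\,D_{i[X_\alpha,X_\beta]}A\big)=\operatorname{Re}\big(i\kappa\tr(AY^*)\big)=-\frac{\kappa^2}{2}a .
\]
Finally, $\sum_\alpha v_\alpha D_\alpha u=\operatorname{Re}\sum_\beta\tr([X_\beta,A]AT_\beta)=P-K$. Adding the three contributions proves the claim.
\end{proof}

\begin{proposition}\label{prop:master}
Let $\omega,\mu,\varphi,\psi$ be real numbers. Put $\gamma=2\psi-\varphi$,
\[
Z=(1+\mu)\,\cC(A\otimes A)+\gamma\,A\otimes A,
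\]
and
\begin{align*}
x_0&=\frac{\omega+c}{b}-1,& y_0&=2\mu-1+\frac{(1+\mu)c+\gamma}{b},\\
x_1&=\frac{\omega+\varepsilon}{d}-\frac1n+\varphi,& y_1&=\frac{2\mu-1}{n}+\frac{(1+\mu)\varepsilon+\gamma}{d}+\varphi+\psi .
\end{align*}
Then
\begin{equation}\label{eq:master}
(\omega+\varphi)\,\E\Gamma_2=\Big(\frac{\omega\kappa}{2}+\frac{\kappa^2}{4}\Big)\E a+\E\cR,
\end{equation}
where
\begin{align*}
\cR={}&x_0|M_0|^2+y_0\ip{M_0,A^2}+x_1\ell^2+y_1\ell a+\mu a_4+\psi a^2\\
&+\omega|S'|^2+\ip{\cC S',S'}+\ip{S',Z}.
\end{align*}
If $\omega>1$, the second line is at least $-|Z'|^2/(4(\omega-1))$ for every $Z'$ with $\ip{S',Z'}=\ip{S',Z}$.
\end{proposition}

\begin{proof}
To $(\omega+\varphi)\Gamma_2$ add the two integrands of Lemma~\ref{lem:bochner} with coefficients $-1$ and $\mu$, and the two integrands of \eqref{eq:scalar} with coefficients $\varphi$ and $\psi$. This does not change the expectation. By \eqref{eq:gamma2}, the sum is $(\omega\kappa/2+\kappa^2/4)a$ plus
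\[
\omega|S|^2+\ip{\cC S,S}+\ip{S,Z}-|M|^2+(2\mu-1)P+\varphi\ell^2+(\varphi+\psi)\ell a+\mu a_4+\psi a^2 .
\]
Insert \eqref{eq:decomp}, and use
\[
|M|^2=|M_0|^2+\frac{\ell^2}{n},\qquad P=\ip{M_0,A^2}+\frac{\ell a}{n},\qquad \ip{S_W,A\otimes A}=\ip{W,A^2}.
\]
The result is $\cR$. The last assertion follows from $\|\cC\|\le1$ by completing the square.
\end{proof}

\section{LSI on $V_{n,k}$ with the optimal constant}\label{sec:stiefel}

The operator $\Delta_\tau$ and the number $\lambda_\tau$ are both affine in $\tau$, so it is enough to treat the two endpoints. Throughout this section, $m=n-k$, and $F=e^u$ is a smooth density on $SO(n)$ that is right invariant under $SO(m)$.

\begin{theorem}\label{thm:canonical}
If $n\ge5k+11$, then $(n-1)\Ent(f^2)\le2\ip{f,-\Delta_1f}$ on $V_{n,k}$.
\end{theorem}

\begin{theorem}\label{thm:horizontal}
If $m\ge2$ and $k\le4m$, then $m\Ent(f^2)\le2\ip{f,-\Delta_0f}$ on $V_{n,k}$.
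\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
On invariant functions, $\Delta_1=2\Delta$. By Lemma~\ref{lem:BE}, it suffices to prove $\E\Gamma_2\ge\frac{n-1}{2}\E a$ for $\cL=\Delta$.

\medskip\noindent\textbf{Step 1.} We choose the multipliers. Apply Proposition~\ref{prop:master} to $SO(n)$ with
\[
\omega=\frac{n-4}{4},\qquad \varphi=\frac{1}{2(n-1)},\qquad \mu=\frac{n-2}{2(n+1)},\qquad \psi=-\frac{\mu}{n-1}.
\]
Then
\[
2\mu-1=-\frac3{n+1},\quad 1+\mu=\frac{3n}{2(n+1)},\quad \gamma=-\frac{3}{2(n+1)},\quad \varphi+\psi=\frac{3}{2(n^2-1)}.
\]
Substitution gives $x_0=y_0=x_1=y_1=0$. Moreover,
\[
\omega+\varphi=\frac{(n-2)(n-3)}{4(n-1)},\qquad \frac{\omega\kappa}{2}+\frac{\kappa^2}{4}=\frac{(n-2)(n-3)}{8}.
\]
The ratio of these numbers is $(n-1)/2$, so it remains to show that $\cR\ge0$.

\medskip\noindent\textbf{Step 2.} We bound $a_4$ from below. Let $\mathfrak k,\mathfrak h\subset\g$ be the upper left $k\times k$ and lower right $m\times m$ blocks. By invariance $A\perp\mathfrak h$, so
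\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^*&0\end{pmatrix}.
\]
Put $\Theta=A_{12}^*A_{12}$ and $\beta=\tr\Theta\le a/2$. The diagonal blocks of $A^2$ are $A_{11}^2+A_{12}A_{12}^*$ and $\Theta$. They have traces $a-\beta$ and $\beta$. Each has rank at most $k$ and norm at least $|\Theta|$. Therefore
\begin{equation}\label{eq:rank}
a_4\ge\frac{(a-\beta)^2+\beta^2}{k},\qquad a_4\ge2|\Theta|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We estimate the part of $Z$ that pairs with $S'$. Let $X\in\mathfrak h$ and $X'\in\mathfrak k$. Since $XX'=X'X=0$ and $D_Xu=0$, the form $S$ and every form $S_W$ vanish on $(X,X')$. Hence so does $S'$. We may thus take $Z'=Z-Z_*$, where $Z_*$ is the orthogonal projection of $Z$ onto $\mathfrak h\otimes\mathfrak k+\mathfrak k\otimes\mathfrak h$.

We have $Z(X,X')=(1+\mu)\tr(AXAX')$ and $AXA\in\mathfrak k$. Applying \eqref{eq:complete} to $SO(m)$ and then to $SO(n)$ gives
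\begin{align*}
|Z_*|^2&=(1+\mu)^2(\beta^2-|\Theta|^2),\\
|Z|^2&=(1+\mu)^2\,\frac{a^2-a_4}{2}+2(1+\mu)\gamma a_4+\gamma^2a^2 .
\end{align*}
Now use $\gamma<0$, the second bound in \eqref{eq:rank}, and $a^2\le2(a^2-2\beta^2)$. We find
\[
|Z'|^2\le\Big(\frac{(1+\mu)^2}{2}+2\gamma^2\Big)(a^2-2\beta^2)=\frac{9(n^2+4)}{8(n+1)^2}(a^2-2\beta^2)\le\frac98(a^2-2\beta^2).
\]

\medskip\noindent\textbf{Step 4.} We conclude. Since $4(\omega-1)=n-8>0$, Proposition~\ref{prop:master} yields
\[
\frac{\cR}{\mu}\ge a_4-\frac{a^2}{n-1}-\frac94\cdot\frac{a^2-2\beta^2}{2\mu(n-8)} .
\]
Both $n-1$ and $2\mu(n-8)=n-11+\frac{27}{n+1}$ are at least $5k$. By \eqref{eq:rank},
\[
\frac{5k}{\mu}\cR\ge5(a-\beta)^2+5\beta^2-\frac{13}{4}a^2+\frac92\beta^2=\frac74a^2-10a\beta+\frac{29}{2}\beta^2 .
\]
This form is nonnegative, since its discriminant is $100-\frac{203}{2}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
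Here $a$, $\ell$ and $\Gamma_2$ refer to $\cL=\Delta_0$, and the matrices defined below are local to this proof. The indices $i,j$ run over $1,\dots,k$ and $r,s$ run over $k+1,\dots,n$. We have $L_{rs}u=0$, and
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[L_{ir},L_{js}]=-\delta_{rs}L_{ij}-\delta_{ij}L_{rs},\\
\sum_s[L_{rs},L_{is}]=(m-1)L_{ir},\qquad \sum_i[L_{ij},L_{ir}]=-(k-1)L_{jr}.
\end{gathered}
\end{equation}
Put $B_{ir}=L_{ir}u$, $C_{ij}=L_{ij}u$, $H_{ir,js}=L_{ir}B_{js}$ and $\Theta=B^{\mathrm T}B$. The two partial traces of $H$ are
\[
Y_{ij}=\sum_rH_{ir,jr},\qquad Y'_{rs}=\sum_iH_{ir,is}.
\]
By \eqref{eq:brackets}, $Y-Y^{\mathrm T}=-mC$ and $Y'$ is symmetric. Also $\tr Y'=\ell$ and $\tr\Theta=a$. Set
\begin{gather*}
P=\ip{Y,BB^{\mathrm T}},\qquad P'=\ip{Y',\Theta},\\
K=\sum H_{ir,js}B_{is}B_{jr},\qquad R=\sum H_{ir,js}H_{is,jr}\le|H|^2 .
\end{gather*}

\medskip\noindent\textbf{Step 1.} We compute $\E\Gamma_2$. By \eqref{eq:ibp} and the antisymmetry of $C$,
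\begin{equation}\label{eq:mixed}
\E\sum B_{jr}L_{ir}C_{ij}=-\E\ip{C,Y+BB^{\mathrm T}}=\frac m2\E|C|^2 .
\end{equation}
We have $\Gamma_2=|H|^2+\sum B_{js}[\Delta_0,L_{js}]u$. The identity $[V^2,W]=2V[V,W]+[[V,W],V]$ and \eqref{eq:brackets} give
\[
[\Delta_0,L_{js}]u=-2\sum_iL_{is}C_{ij}+(n-2)B_{js}.
\]
Therefore
\begin{equation}\label{eq:D}
\mathcal D:=\E[\Gamma_2-ma]=\E\big[|H|^2+(k-2)a-m|C|^2\big].
\end{equation}

\medskip\noindent\textbf{Step 2.} We derive three identities. Apply \eqref{eq:exchange} with $(V,g,W,h)=(L_{ir},B_{jr},L_{js},B_{is})$ and sum over all indices. By \eqref{eq:brackets} and \eqref{eq:mixed},
\[
\E\big[\tr Y^2-|Y'|^2\big]=\E\Big[(m-k)a+\frac m2|C|^2-P+P'\Big].
\]
Since $\tr Y^2=|Y|^2-\frac{m^2}{2}|C|^2$, this becomes
\begin{equation}\label{eq:h1}
\frac{m(m+1)}{2}\E|C|^2=\E\big[|Y|^2-|Y'|^2+P-P'-(m-k)a\big].
\end{equation}
The choice $(V,g,W,h)=(L_{ir},B_{jr},L_{is},B_{js})$ gives in the same way
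\begin{equation}\label{eq:h2}
k(m-1)\E a=\E\big[|Y|^2-R+P-K\big].
\end{equation}
Finally, \eqref{eq:ibp} with $V=L_{ir}$ and $g=(BB^{\mathrm T}B)_{ir}$, summed over $i$ and $r$, gives
\begin{equation}\label{eq:h3}
\E\big[P+P'+K+|\Theta|^2\big]=0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We complete the square. Multiply \eqref{eq:D} by $m+1$ and eliminate $|C|^2$ by \eqref{eq:h1}. The coefficient of $\E a$ becomes $k(m-1)-2$. Using \eqref{eq:h2} and then \eqref{eq:h3}, we get
\[
(m+1)\mathcal D=\E\big[(m+1)|H|^2-R-|Y|^2+2|Y'|^2+3\ip{Y',\Theta}+|\Theta|^2-2a\big].
\]
The scalar parts of $Y'$ and $\Theta$ contribute $\frac1m\E[2\ell^2+3\ell a+a^2]$, which equals $\frac2m\E\Gamma_2$ by \eqref{eq:scalar}. Together with $-2\E a$, this is $\frac2m\mathcal D$.

The tensors $Y_{ij}\delta_{rs}/m$ and $\delta_{ij}(Y'_0)_{rs}/k$ are the projections of $H$ onto two orthogonal subspaces. Hence $|H|^2\ge|Y|^2/m+|Y_0'|^2/k$. Since $R\le|H|^2$, we obtain
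\begin{align*}
\frac{(m-1)(m+2)}{m}\mathcal D&\ge\E\Big[\Big(2+\frac mk\Big)|Y_0'|^2+3\ip{Y_0',\Theta_0}+|\Theta_0|^2\Big]\\
&=\E\Big[\Big|\Theta_0+\frac32Y_0'\Big|^2+\Big(\frac mk-\frac14\Big)|Y_0'|^2\Big].
\end{align*}
Thus $\mathcal D\ge0$ when $m\ge2$ and $k\le4m$, and Lemma~\ref{lem:BE} applies.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:stiefel}]
If $n\ge5k+11$, both theorems above apply. Adding them with weights $\tau$ and $1-\tau$ gives $\rho\ge\lambda_\tau$. In the second case of \eqref{eq:range}, this bound is Theorem~\ref{thm:horizontal}. Since $\lambda_\tau$ is an eigenvalue, we also have $\rho\le\lambda\le\lambda_\tau$.
\end{proof}

\section{Strict inequalities and LSI on the classical groups}\label{sec:groups}

We begin with a necessary condition for $\rho=\lambda$. It continues the classical expansion at the constants \cite{Rot81} to fourth order. The third-order term gives no information on the classical groups of large rank.

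\begin{lemma}\label{lem:quartic}
Suppose that $\rho=\lambda$ on a compact connected Riemannian manifold. Let $\xi\ne0$ be real with $-\Delta\xi=\lambda\xi$. Suppose that $\xi^2=\|\xi\|_2^2+\sum_j\xi_j$, where the finitely many $\xi_j$ are orthogonal nonconstant real eigenfunctions. Write $-\Delta\xi_j=(1+s_j)\lambda\xi_j$ and $w_j=\|\xi_j\|_2^2$. Then every $s_j$ is positive, and
\begin{equation}\label{eq:quartic}
\sum_jw_j\big(s_j-s_j^{-1}\big)\ge0 .
\end{equation}
Moreover $\int\xi^4\le3\|\xi\|_2^4$, with strict inequality unless every $s_j$ equals $1$.
\end{lemma}

\begin{proof}
Put $v=\|\xi\|_2^4$ and $g=\delta\xi+\delta^2\sum z_j\xi_j$, with $z_j\in\mathbb{R}$. Taylor's formula gives
\[
\tfrac12\Ent((1+g)^2)=\int\Big(g^2+\frac{g^3}{3}-\frac{g^4}{12}\Big)-\frac{\|g\|_2^4}{4}+O(\delta^5).
\]
The LSI therefore implies
\[
0\le-\frac{\delta^3}{3}\int\xi^3+\delta^4\Big(\sum_jw_j\big(s_jz_j^2-z_j+\tfrac1{12}\big)+\frac v3\Big)+O(\delta^5).
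\]
Hence $\int\xi^3=0$, and the coefficient of $\delta^4$ is nonnegative for all $(z_j)$. This forces $s_j>0$. The identity $\int|\nabla(\xi^2)|^2=\frac43\lambda\int\xi^4$ reads
\[
4v=\sum_jw_j(3s_j-1).
\]
Substituting this and $z_j=1/(2s_j)$ gives \eqref{eq:quartic}. Finally, $s-s^{-1}\le2(s-1)$ for $s>0$, with equality only at $s=1$. Thus
\[
0\le3\sum_jw_j(s_j-1)=4v-2\sum_jw_j=2\Big(3v-\int\xi^4\Big),
\]
with strict inequality unless every $s_j$ equals $1$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:stiefel}]
The gap of $\Delta_1$ is $n-1$, as this is the gap of $2\Delta$ on $SO(n)$. Let $E$ be the projection onto the first $k$ coordinates and take $\xi=\tr(EU)$. Then $\xi^2=\tr((E\otimes E)(U\otimes U))$. Its nonconstant components come from the traceless symmetric square and the exterior square. These representations are irreducible for $n\ge5$, with eigenvalues $2n$ and $2n-4$.

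The compressions of $E\otimes E$ to these two spaces have squared norms $\frac{k(k+1)}{2}-\frac{2k}{n}+\frac{k^2}{n^2}$ and $\frac{k(k-1)}{2}$. By Schur orthogonality,
\[
w_+=\frac{k(k+1)-4k/n+2k^2/n^2}{(n+2)(n-1)},\qquad w_-=\frac{k(k-1)}{n(n-1)},
\]
while $s_+=\frac{n+1}{n-1}$ and $s_-=\frac{n-3}{n-1}$. The left side of \eqref{eq:quartic} is therefore
\[
\frac{8k\,\big(n^2-2n+2-(2n-1)k\big)}{(n-3)(n-1)n(n+1)(n+2)} .
\]
This is negative when $2k\ge n-1$ and $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(1)]
The group $SU(2)$ is a round sphere, so it has $\rho=\lambda$ by \cite{MW82}. Conversely, suppose that $\rho(G)=\lambda(G)$. Let $V$ be an irreducible representation with Casimir eigenvalue $\lambda$, highest weight $\nu$ and character $\chi$. The symmetric square of $V$ contains the representation of highest weight $2\nu$, whose eigenvalue is $2\lambda+2|\nu|^2>2\lambda$. Hence, for either choice of $\xi$ below, Lemma~\ref{lem:quartic} gives $\int\xi^4<3\|\xi\|_2^4$.

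If $V$ is not self-dual, take $\xi=\chi+\bar\chi$. Integrals of products of characters are nonnegative, and $V\otimes V$ is reducible. Thus $\int\xi^4\ge6\int|\chi|^4\ge12=3\|\xi\|_2^4$, a contradiction.

So $V$ is self-dual, and we take $\xi=\chi$. Since $\int\chi^4<3$, the representation $V\otimes V$ has just two irreducible summands: the trivial one and the one of highest weight $2\nu$. Therefore $\Lambda^2V$ is the trivial summand and $\dim V=2$. The resulting homomorphism $G\to SU(2)$ is a covering, and hence an isomorphism.
\end{proof}

On the group itself there is no rank bound on $A$. We compensate by choosing multipliers for which $x_0$ and $x_1$ are positive.

\begin{proposition}\label{prop:lower}
For $SU(n)$, $SO(n)$ and $USp(n)$, we have $\rho\ge(\frac{17}{20}-o(1))\lambda$.
\end{proposition}

\begin{proof}
Put $w=5/7$. In Proposition~\ref{prop:master}, take $Z'=Z$ and
\[
\omega=w\lambda,\qquad \mu=\frac{41}{200},\qquad \varphi=\frac{2-w}{n},\qquad \psi=\frac{1+w-2\mu}{n}.
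\]
We have $b/\lambda\to\frac12$, $\kappa/\lambda\to1$ and $\gamma=O(1/n)$. It follows that
\[
x_0\to\tfrac37,\qquad y_0\to-\tfrac{59}{100},\qquad nx_1\to1,\qquad ny_1\to2 .
\]
Put $N=(A^2)_0$, so that $a_4=|N|^2+a^2/n$. By \eqref{eq:complete},
\[
|\cC(A\otimes A)|^2\le\sum_\alpha\tr(A^2X_\alpha A^2X_\alpha)\le\Big(\frac\lambda n+o(1)\Big)a^2+|N|^2 .
\]
Since also $|\cC(A\otimes A)|\le a$, we get
\[
\frac{|Z|^2}{4(\omega-1)}\le\Big(\frac{(1+\mu)^2}{4w}+o(1)\Big)\frac{a^2}{n}+o(1)|N|^2 .
\]
All the $o(1)$ terms depend only on the group. Thus $\cR\ge Q_n(M_0,N)+\frac1nQ_n'(\ell,a)$, where the coefficients of the quadratic forms $Q_n$ and $Q_n'$ converge to those of
\[
\frac37|M_0|^2-\frac{59}{100}\ip{M_0,N}+\frac{41}{200}|N|^2
\quad\text{and}\quad
(\ell+a)^2+\Big(w-\mu-\frac{(1+\mu)^2}{4w}\Big)a^2 .
\]
The first limit is positive definite, because $0.59^2=0.3481<\frac{123}{350}$. So is the second, because $\frac57-0.205-0.35\cdot1.205^2>0.001$. Hence $\cR\ge0$ for all large $n$. By \eqref{eq:master} and Lemma~\ref{lem:BE},
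\[
\rho\ge\frac{\omega\kappa/2+\kappa^2/4}{\omega+\varphi}=\Big(\frac12+\frac1{4w}+o(1)\Big)\lambda=\Big(\frac{17}{20}+o(1)\Big)\lambda. \qedhere
\]
\end{proof}

For $U(n)$, the space $\g$ consists of all Hermitian matrices. In this case $\sum X_\alpha NX_\alpha=(\tr N)I$, and the spectral gap is $\lambda=n$.

\begin{proposition}\label{prop:upper}
For $U(n)$, $SO(n)$ and $USp(n)$, and for every $\theta>0$, we have $\limsup\rho/\lambda\le\theta/(4h(\theta))$, where
\[
h(\theta)=\frac{4\theta^2-1}{2}\log(1+2\theta)+(1-\theta^2)\log(1+\theta)-\theta^2\log(4\theta).
\]
\end{proposition}

\begin{proof}
Let $F=e^{-\Lambda(s)}|\det(I+U)|^{2s}$ on $U(n)$, and $F=e^{-\Lambda(s)}\det(I+U)^s$ on the other groups, where $\Lambda(s)$ normalizes $F$. Take $s=\theta n>4$. Then $\sqrt F\in C^2$, and $\rho\le\E a/(2\Ent F)$, where $u=\log F$ is defined almost everywhere.

\medskip\noindent\textbf{Step 1.} We compute the entropy, which equals
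\[
\Ent F=s\Lambda'(s)-\Lambda(s)=n^2\int_0^\theta r\Lambda''(nr)\,dr .
\]
On $U(n)$, the moment formula of \cite{KS00} is
\[
e^{\Lambda(s)}=\prod_{j=1}^n\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2}.
\]
On the other groups, let $e^{\pm i\vartheta_j}$, $1\le j\le n'=\lfloor n/2\rfloor$, be the nontrivial eigenvalues. By Weyl's integration formula, the variables $z_j=\cos^2(\vartheta_j/2)$ have density proportional to
\[
\prod_jz_j^{p-1}(1-z_j)^{q-1}\prod_{i<j}(z_i-z_j)^2,
\]
for suitable $p,q\in\{\frac12,\frac32\}$. Selberg's integral \cite{FW08} shows that, up to an affine function of $s$,
\[
\Lambda(s)=\sum_{j=0}^{n'-1}\log\frac{\Gamma(p+s+j)}{\Gamma(p+q+s+n'+j-1)} .
\]
Now $(\log\Gamma)''(z)=z^{-1}+O(z^{-2})$ for $z\ge\frac12$. In all cases $r\Lambda''(nr)$ is therefore uniformly bounded, and for fixed $r>0$,
\[
\Lambda''(nr)=\frac{2\lambda}{n}\log\frac{(1+2r)^2}{4r(1+r)}+o(1)=\frac\lambda n\,\frac{h'(r)}{r}+o(1).
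\]
Since $h(0+)=0$, dominated convergence gives $\Ent F\sim n\lambda h(\theta)$.

\medskip\noindent\textbf{Step 2.} We compute $\E a$, which equals $-\E\Delta u$ because $\int\Delta F=0$. Write $U(I+U)^{-1}=\frac12I+iN$. Then $N\in\g$, and direct differentiation gives
\begin{align*}
D_X\log|\det(I+U)|&=-\tr(NX),\\
D_X^2\log|\det(I+U)|&=-\tfrac14\tr X^2-\tr(NXNX).
\end{align*}
On $SO(n)$ and $USp(n)$, we have $a=s^2|N|^2$, and \eqref{eq:casimir} yields
\[
\E a=\frac{sn\lambda}{4}+\frac\varepsilon s\,\E a .
\]
On $U(n)$, we have $a=4s^2|N|^2$ and $\E a=sn^2/2+2s\,\E(\tr N)^2$. The identity $\int D_I^2F=0$ gives $2s\,\E(\tr N)^2=n/4+\E|N|^2$. Hence
\[
\E a=\frac{sn^2}{2}+\frac n4+\frac{1}{4s^2}\,\E a .
\]
In every case $\E a\sim\theta n\lambda^2/2$. Together with Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(2)]
We first compare $SU(n)$ and $U(n)$. For smooth $f>0$ on $U(n)$, define $g$ on the circle by
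\[
g(e^{int})^2=\int_{SU(n)}f(e^{it}U)^2\,dU .
\]
The entropy of $f^2$ is the mean of its entropies on the cosets of $SU(n)$, plus $\Ent(g^2)$. The circle has $\rho=1$ \cite{Wei80,Rot80}. Hence, by Cauchy--Schwarz,
\[
\Ent(g^2)\le2\int|g'|^2\le\frac2n\int\big(D_{I/\sqrt n}f\big)^2 .
\]
The LSI on each coset involves only the directions orthogonal to the unit vector $I/\sqrt n$. Since $\rho(SU(n))\le n-1/n<n$, we conclude that $\rho(U(n))\ge\rho(SU(n))$.

The spectral gaps of these two groups are asymptotically equal. Therefore the conclusions of Propositions~\ref{prop:lower} and~\ref{prop:upper} hold for all four families. Finally, take $\theta=0.7$. Then
\[
h(0.7)=0.48\log2.4+0.51\log1.7-0.49\log2.8>0.1863,
\]
and so $\theta/(4h(\theta))<0.175/0.1863<0.94$.
\end{proof}

\end{document}
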